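\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{conj}[teo]{Conjecture}
\newtheorem{prob}[teo]{Problem}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ej}[teo]{Example}
\newtheorem{obs}[teo]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\mat}{mat}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\sm}{\smallsetminus}

\title{Almost all matroids are not algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the proportion of algebraic matroids among all matroids on $n$ elements tends to zero. This is a consequence of the conjecture of Mayhew, Newman, Welsh and Whittle (2011) that almost every matroid has a V\'amos minor, and we establish it unconditionally. More precisely, at most $2^{O(2^n\log n/n^2)}$ matroids on $n$ elements are algebraic over some field. The same bound holds for almost entropic matroids and for matroids representable over a division ring. The proof rests on circuit-hyperplane relaxation. A sparse paving matroid may have many circuit-hyperplanes, and these can be relaxed independently of each other. We show that in our three classes this independence fails: a small family of circuits forces all the others. We also construct doubly exponentially many almost entropic matroids.
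\end{abstract}

\maketitle

\section{Introduction}\label{sec:one}

Linear independence and algebraic independence are two of the classical sources of matroids. If $K\subseteq L$ is a field extension and $(\alpha_e)_{e\in E}$ is a finite family in $L$, then
\[ \rk(Y)=\operatorname{trdeg}_K K(\alpha_e: e\in Y) \]
is the rank function of a matroid on $E$. The matroids obtained in this way are called \emph{algebraic}. Every representable matroid is algebraic. The converse holds in characteristic zero and fails in positive characteristic; see \cite[Chapter 6]{oxley}. The first non-algebraic matroid was found in 1975 by Ingleton and Main \cite{IM}: it is the V\'amos matroid $\mathsf{V}_8$.

It is natural to ask which of the two behaviours is typical. Let $\mat(n)$ be the number of matroids on $[n]=\{1,\ldots,n\}$, and let $\log$ denote the logarithm in base $2$. Knuth \cite{knuth} and Graham and Sloane \cite{GS} for the lower bound, and Bansal, Pendavingh and van der Pol \cite{BPvdP} for the upper bound, showed that
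\begin{equation}\label{eq:mat}
\frac1n\binom{n}{\lfloor n/2\rfloor}\leq \log\mat(n)\leq \frac{2+o(1)}{n}\binom{n}{\lfloor n/2\rfloor}.
\end{equation}
Thus $\log\mat(n)$ has order $2^n/n^{3/2}$. A property holds for \emph{almost all} matroids if the proportion of matroids on $[n]$ that have it tends to $1$. In 2011 Mayhew, Newman, Welsh and Whittle proposed the following.

\begin{conj}[\cite{MNWW}]\label{conj:vamos}
Almost all matroids have a minor isomorphic to $\mathsf{V}_8$.
\end{conj}

This conjecture predicts that almost all matroids are non-representable and, by the theorem of Ingleton and Main, that they are non-algebraic. Nelson confirmed the first prediction.

\begin{teo}[\cite{nelson}]\label{thm:nelson}
For $n\geq 12$, at most $2^{n^3/4}$ matroids on $[n]$ are representable over some field.
\end{teo}

The second prediction is stronger and, as far as we know, it has remained open.

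\begin{prob}\label{prob}
Are almost all matroids non-algebraic?
\end{prob}

Nelson's proof counts the zero patterns of a fixed list of determinants. It does not apply to algebraic matroids in positive characteristic, whose circuits are given by polynomials of unbounded degree. Excluding minors has not succeeded either. Pendavingh and van der Pol \cite{PvdP} proved that almost all matroids contain any given uniform minor, but uniform matroids are algebraic. Nelson and van der Pol \cite{NvdP} showed that doubly exponentially many matroids satisfy Ingleton's inequality, and hence have no V\'amos minor.

In this article we answer Problem \ref{prob} affirmatively. Our starting point is the mechanism that Ferroni \cite{ferroni} used to disprove Ehrhart positivity for matroids. He takes a Graham--Sloane code as the set of circuit-hyperplanes of a sparse paving matroid. These can be relaxed one at a time, and there are so many of them that their combined effect makes an Ehrhart coefficient negative. We play the same abundance against algebraicity. In a large code there is always one circuit-hyperplane that cannot be relaxed in an algebraic matroid as long as the others are kept. Consequently, an algebraic matroid is determined by a small fraction of its circuits.

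\subsection*{Outline and main results}

Section \ref{sec:two} collects the background. In Section \ref{sec:three} we introduce \emph{coherent} matroids. We show that they include the algebraic matroids, the matroids representable over a division ring, and the almost entropic matroids. In Section \ref{sec:four} we find, in every large code, a word whose dependence is forced by the others. In Section \ref{sec:five} we turn this into a count, for matroids that need not be paving.

\begin{teo}\label{main1}
The number $c(n)$ of matroids on $[n]$ that are algebraic over some field, or representable over some division ring, or almost entropic, satisfies
\[ \log c(n)\leq (64+o(1))\,\frac{2^n\log n}{n^2}. \]
Hence $c(n)\leq \mat(n)^{O(\log n/\sqrt n)}$. In particular, almost all matroids are not algebraic, not representable over a division ring, and not almost entropic.
\end{teo}

Since $n!=\mat(n)^{o(1)}$, the last assertion also holds for matroids counted up to isomorphism. There is a version for prescribed rank as well.

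\begin{teo}\label{main2}
Let $k=k(n)\leq n/2$ satisfy $k/\sqrt{n\log n}\to\infty$. Among the matroids of rank $k$ on $[n]$, the proportion that belongs to one of the three classes of Theorem \ref{main1} tends to zero.
\end{teo}

In Section \ref{sec:six} we show that, in contrast with Theorem \ref{thm:nelson}, the number $c(n)$ really is doubly exponential.

\begin{teo}\label{main3}
For $n\geq 8$ there are at least $2^{2^{\lfloor n/8\rfloor}}$ almost entropic matroids on $[n]$.
\end{teo}

Section \ref{sec:seven} contains an application to secret sharing and some remarks on what remains open.

\section{Matroids and their representations}\label{sec:two}

In this section we fix the notation and recall the few facts that we need. For undefined terms we refer to Oxley \cite{oxley}.

\subsection{Relaxations and sparse paving matroids}

We write $\rk$ and $\cl$ for the rank function and the closure operator of a matroid $\M$ on $E$, with a subscript when necessary. We abbreviate $X\cup\{e\}$ to $X+e$. A \emph{$j$-circuit} is a circuit of cardinality $j$.

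A family of $k$-subsets of $[n]$ is \emph{stable} if no two of its members have exactly $k-1$ common elements. Equivalently, the indicator vectors form a constant weight code of minimum distance at least $4$. A matroid of rank $k$ is \emph{sparse paving} if each $k$-set is either a basis or a circuit-hyperplane. To \emph{relax} a circuit-hyperplane is to declare it a basis.

\begin{lema}[{\cite[Lemma 8]{BPvdP}}]\label{lem:stable}
For $0<k<n$, a family of $k$-subsets of $[n]$ is the set of circuit-hyperplanes of a sparse paving matroid of rank $k$ if and only if it is stable.
\end{lema}

Graham and Sloane \cite{GS} observed that the $k$-sets whose elements have a prescribed sum modulo $n$ form a stable family. One of these $n$ families has at least $\frac1n\binom nk$ members. Relaxing an arbitrary subset of them gives the following bound, which goes back to Knuth \cite{knuth}.

\begin{cor}\label{cor:knuth}
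For $0<k<n$ there are at least $2^{\frac1n\binom nk}$ matroids of rank $k$ on $[n]$.
\end{cor}

\subsection{Linear and entropic representations}

A matroid is \emph{multilinear over a division ring} if there are an integer $d\geq1$ and subspaces $(V_e)_{e\in E}$ of a left vector space over that ring such that $V_Y=\sum_{e\in Y}V_e$ has dimension $d\cdot\rk(Y)$ for all $Y\subseteq E$. The case $d=1$ is ordinary representability.

All our random variables take finitely many values. We write $H$ for Shannon entropy and $I$ for mutual information. For a random vector $\xi=(\xi_e)_{e\in E}$ we put $\xi_Y=(\xi_e)_{e\in Y}$.

\begin{defi}
A matroid on $E$ is \emph{almost entropic} if there are random vectors $\xi^{(t)}$ and numbers $c_t>0$, for $t=1,2,\ldots$, such that
\[ \lim_{t\to\infty} H\big(\xi^{(t)}_Y\big)/c_t=\rk(Y)\qquad\text{for all } Y\subseteq E.\]
It is \emph{entropic} if $\xi^{(t)}$ and $c_t$ can be chosen independent of $t$.
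\end{defi}

Mat\'u\v{s} \cite{matus-alg} proved that algebraic matroids are almost entropic. We will not need this theorem, since we treat the algebraic case directly.

\section{Coherent matroids}\label{sec:three}

The aim of this section is to isolate one property shared by all these representations. We call a set of two elements a \emph{pair}.

\subsection{Zigzags}

\begin{defi}\label{def:coherent}
Let $\M$ be a matroid on $E$ and let $A\subseteq E$ be a pair.
\begin{itemize}
\item A set $Y\subseteq E\sm A$ \emph{ties} $A$ if $\rk(Y\cup A)=\rk(Y)+1$.
\item A \emph{zigzag} for $A$ is a sequence $Y_0,\ldots,Y_\ell$ of sets that tie $A$, such that $Y_{i-1}\subseteq Y_i$ or $Y_{i-1}\supseteq Y_i$ for each $i$.
\end{itemize}
We say that $\M$ is \emph{coherent} if, for every pair $A$ and every zigzag $Y_0,\ldots,Y_\ell$ for $A$ with $Y_0\cup Y_\ell$ independent, the set $(Y_0\cap Y_\ell)\cup A$ is dependent.
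\end{defi}

\begin{ej}
The V\'amos matroid is the sparse paving matroid of rank $4$ on four disjoint pairs $A,B,C,D$ whose circuit-hyperplanes are the unions of two of these pairs, except for $C\cup D$. The sequence $C,\ B\cup C,\ B,\ B\cup D,\ D$ is a zigzag for $A$. The sets $C\cup D$ and $(C\cap D)\cup A=A$ are both independent, so $\mathsf{V}_8$ is not coherent.
\end{ej}

Coherence is thus a version of the obstruction of Ingleton and Main \cite{IM} for chains of arbitrary length. Cyclic generalizations of the V\'amos matroid also underlie Kinser's rank inequalities \cite{kinser}.

\subsection{Algebraic and linear matroids}

In an algebraic matroid, a set that ties $A$ confines $A$ to a plane curve, and this curve does not change along a zigzag. The device of looking at the field of definition of such a locus appears in the work of Dress and Lov\'asz \cite{DL}.

\begin{prop}\label{prop:alg}
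Algebraic matroids are coherent.
\end{prop}

\begin{proof}
Let $(\alpha_e)_{e\in E}$ represent $\M$ over $K$, inside an algebraically closed field $L$. For $Y\subseteq E$ let $K_Y$ be the algebraic closure of $K(\alpha_e:e\in Y)$ in $L$. Fix $A=\{a,b\}$.

Suppose that $Y$ ties $A$. The polynomials in $K_Y[x,y]$ that vanish at $(\alpha_a,\alpha_b)$ form a prime ideal of height one. It is generated by an irreducible polynomial $f_Y$, which we normalize to have leading coefficient $1$ in the lexicographic order. As $K_Y$ is algebraically closed, $f_Y$ remains irreducible over $L$. If $Y\subseteq Z$ and both sets tie $A$, then $f_Z$ divides $f_Y$, and so $f_Z=f_Y$.

Now let $Y_0,\ldots,Y_\ell$ be a zigzag with $Y_0\cup Y_\ell$ independent, and put $T=Y_0\cap Y_\ell$. We have $f_{Y_0}=f_{Y_\ell}$, so every coefficient $\beta$ of this polynomial lies in $K_{Y_0}\cap K_{Y_\ell}$. Submodularity of the transcendence degree gives
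\[ \operatorname{trdeg}_K K_T(\beta)\leq |Y_0|+|Y_\ell|-|Y_0\cup Y_\ell|=|T|, \]
whence $\beta\in K_T$. Therefore $\alpha_a$ and $\alpha_b$ satisfy a nontrivial equation over $K_T$, and $T\cup A$ is dependent.
\end{proof}

\begin{prop}\label{prop:lin}
Matroids that are multilinear over a division ring are coherent.
\end{prop}

\begin{proof}
For any $Y$ we have $\dim (V_A\cap V_Y)=d\,(\rk(A)+\rk(Y)-\rk(Y\cup A))$. This equals $d\,(\rk(A)-1)$ whenever $Y$ ties $A$. Hence the subspace $V_A\cap V_{Y_i}$ is the same for all the terms of a zigzag. If $Y_0\cup Y_\ell$ is independent and $T=Y_0\cap Y_\ell$, then $V_{Y_0}\cap V_{Y_\ell}=V_T$ by comparing dimensions. So $\dim(V_A\cap V_T)\geq d\,(\rk(A)-1)$, that is, $\rk(T\cup A)\leq\rk(T)+1$.
\end{proof}

\subsection{Almost entropic matroids}

Here the role of the curve is played by a sample of points on it. Adjoining conditionally independent copies of a random variable is a technique of Zhang and Yeung \cite{ZY}, which was iterated by Mat\'u\v{s} \cite{matus-inf}. Inside $H$ and $I$ we write $Y$ for $\xi_Y$. We will use repeatedly that
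\begin{equation}\label{eq:mono}
I(U;Z\mid Y',V)\leq I(U;Z\mid Y,V)\qquad\text{if } Y\subseteq Y'\subseteq Z\subseteq E,
\end{equation}
for any random variables $U$ and $V$. This follows from the chain rule.

\begin{lema}\label{lem:copy}
Let $\xi=(\xi_e)_{e\in E}$ and $W$ be jointly distributed. Let $A,Y,Y'\subseteq E$, put $Z=Y\cup Y'$, and set
\[ \gamma=I(A;Z\mid Y)+I(A;Z\mid Y')+I(W;E\mid Y)+I(A;Y\mid W). \]
For each $k\geq 1$ there is a random variable $W'$, on an extension of the probability space, such that
\[ I(W';E\mid Y')\leq k\gamma,\qquad I(W';E\mid W)\leq k\gamma,\qquad I(A;Y'\mid W')\leq H(E)/k. \]
\end{lema}

\begin{proof}
Let $\beta=H(A\mid Z,W)$. By \eqref{eq:mono} we have $I(A;W\mid Z)\leq I(W;E\mid Z)\leq I(W;E\mid Y)$. Consequently,
\begin{align*}
H(A\mid Y')-\beta&=I(A;Z\mid Y')+I(A;W\mid Z)\leq\gamma,\\
H(A\mid W)-\beta&\leq I(A;Y\mid W)+H(A\mid Y)-\beta\\
&=I(A;Y\mid W)+I(A;Z\mid Y)+I(A;W\mid Z)\leq\gamma.
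\end{align*}
Given $(\xi,W)$, sample $\eta_1,\ldots,\eta_k$ independently from the conditional law of $\xi_A$ given $(\xi_Z,W)$. Then $\xi_A,\eta_1,\ldots,\eta_k$ are independent and identically distributed given $(\xi_Z,W)$. By the chain rule,
\[ \sum_{m=0}^{k-1}I(\eta_{m+1};Y'\mid\eta_1,\ldots,\eta_m)\leq H(Y')\leq H(E). \]
Choose $m$ whose summand is at most $H(E)/k$, and let $W'=(\eta_1,\ldots,\eta_m)$. Since $(\xi_A,W',\xi_Z)$ has the same law as $(\eta_{m+1},W',\xi_Z)$, the third inequality holds.

For the first two, let $V$ be either $\xi_{Y'}$ or $W$. We have $H(W'\mid E,W)=m\beta$ and $H(W'\mid V)\leq mH(A\mid V)$. Therefore
\[ I(W';E\mid V)\leq H(W'\mid V)-H(W'\mid E,W)\leq m\,(H(A\mid V)-\beta)\leq k\gamma.\qedhere \]
\end{proof}

\begin{prop}\label{prop:ent}
Almost entropic matroids are coherent.
\end{prop}

\begin{proof}
Let $\xi^{(t)}$ and $c_t$ be as in the definition. We omit the index $t$, and call a quantity \emph{negligible} if it is $o(c_t)$. Let $Y_0,\ldots,Y_\ell$ be a zigzag for $A$. We claim that for each $i$ there is a random variable $W_i$, depending on $t$, for which
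\begin{equation}\label{eq:three}
I(W_i;E\mid Y_i),\qquad I(A;Y_i\mid W_i),\qquad I(W_i;E\mid Y_\ell)
\end{equation}
are negligible.

For $i=\ell$ take $W_\ell=\xi_{Y_\ell}$; all three quantities vanish. Given $W_i$ with $i\geq1$, apply Lemma \ref{lem:copy} with $W=W_i$, $Y=Y_i$ and $Y'=Y_{i-1}$. The set $Z$ equals $Y$ or $Y'$, so all three sets tie $A$. Thus $H(A\mid Y)$, $H(A\mid Y')$ and $H(A\mid Z)$ are all $(1+o(1))c_t$, and $\gamma$ is negligible. Let $k$ tend to infinity with $t$, so slowly that $k\gamma$ is negligible, and set $W_{i-1}=W'$. As $H(E)=O(c_t)$, the first two quantities in \eqref{eq:three} are negligible for $i-1$. So is the third, because
\[ I(W';E\mid Y_\ell)\leq I(W;E\mid Y_\ell)+I(W';E\mid W,Y_\ell)\leq I(W;E\mid Y_\ell)+I(W';E\mid W). \]
This proves the claim.

Suppose now that $Y_0\cup Y_\ell$ is independent, and let $T=Y_0\cap Y_\ell$. Then $I(Y_0;Y_\ell\mid T)$ is negligible. The chain rule and \eqref{eq:mono} give
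\begin{align*}
I(A;Y_0\mid T)&\leq I(A;Y_0\mid W_0,T)+I(W_0;Y_0\mid T)\\
&\leq I(A;Y_0\mid W_0)+I(Y_\ell;Y_0\mid T)+I(W_0;Y_0\mid Y_\ell),
\end{align*}
and each of the last three terms is negligible. Dividing by $c_t$ and passing to the limit, we get $\rk(T\cup A)-\rk(T)=\rk(Y_0\cup A)-\rk(Y_0)=1$. Hence $T\cup A$ is dependent.
\end{proof}

\section{Finding a circuit that cannot be relaxed}\label{sec:four}

We now show that zigzags are unavoidable in a large stable family. We do not control their length, and this is what allows a simple count to succeed.

\subsection{Cycles in a code}

\begin{defi}
Let $\mathscr{S}$ be a family of $j$-subsets of $[n]$ and let $A$ be a pair. The bipartite graph $G_A(\mathscr{S})$ has as its two parts
\[ \{X\in\mathscr{S}:A\subseteq X\}\qquad\text{and}\qquad\{Z\in\mathscr{S}:A\cap Z=\varnothing\}, \]
and $X$ is adjacent to $Z$ when $X\sm Z=A$. The family $\mathscr{S}$ is \emph{acyclic} if $G_A(\mathscr{S})$ is a forest for every pair $A$.
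\end{defi}

For $2\leq j\leq n$ we put
\begin{equation}\label{eq:sj}
s_j=\binom nj\,\frac{2\binom j2+\binom{n-j}{2}}{\binom j2\binom{n-j+2}{2}}\ \leq\ \binom nj\left(\frac{2}{\binom{n-j+2}{2}}+\frac1{\binom j2}\right).
\end{equation}

\begin{lema}\label{lem:acyclic}
A stable and acyclic family $\mathscr{S}$ of $j$-subsets of $[n]$ has at most $s_j$ members.
\end{lema}

\begin{proof}
Let $P$ be the number of ordered pairs $(X,Z)$ of members of $\mathscr{S}$ with $|X\cap Z|=j-2$. Each of them is an edge of exactly one graph $G_A(\mathscr{S})$, with $X$ in the first part, namely for $A=X\sm Z$. Each member of $\mathscr{S}$ is a vertex of $\binom j2+\binom{n-j}2$ of these graphs. Since they are all forests,
\[ P\leq|\mathscr{S}|\left(\binom j2+\binom{n-j}2\right). \]
For a $(j-2)$-set $Y$, let $d_Y$ be the number of members of $\mathscr{S}$ that contain $Y$. Then $\sum_Y d_Y=|\mathscr{S}|\binom j2$, and stability gives $\sum_Y d_Y(d_Y-1)=P$. By the Cauchy--Schwarz inequality,
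\[ |\mathscr{S}|^2\binom j2^2\leq\binom n{j-2}\sum_Y d_Y^2\leq\binom n{j-2}|\mathscr{S}|\left(2\binom j2+\binom{n-j}2\right). \]
The result follows from the identity $\binom n{j-2}\binom{n-j+2}2=\binom nj\binom j2$.
\end{proof}

For $j\sim n/2$ the bound $s_j$ has order $\binom nj/n^2$. The Graham--Sloane codes are larger by a factor of order $n$.

\subsection{Cycles force dependence}

\begin{lema}\label{lem:force}
Let $\M$ be a coherent matroid on $[n]$, and let $\mathscr{S}$ be a family of $j$-sets all of whose proper subsets are independent in $\M$. Let
\[ X_0,\ Z_1,\ X_1,\ \ldots,\ Z_\ell,\ X_\ell,\ Z_0 \]
be the consecutive vertices of a cycle in $G_A(\mathscr{S})$, with $A\subseteq X_i$. Suppose that all these sets other than $Z_0$ are dependent, and that $\rk(X_i\cup Z_i)\geq j$ for $1\leq i\leq\ell$. Then $Z_0$ is dependent.
\end{lema}

\begin{proof}
Put $Y_i=X_i\sm A$. As $X_i$ is a circuit, $\rk(Y_i)=j-2$ and $\rk(Y_i\cup A)=j-1$, so $Y_i$ ties $A$. For $1\leq i\leq\ell$ the circuit $Z_i$ has rank $j-1$ and contains both $Y_{i-1}$ and $Y_i$. By submodularity, $\rk(Z_i\cup A)\leq\rk(Z_i)+1=j$. Since $Z_i\cup A=X_i\cup Z_i$, equality holds, so $Z_i$ ties $A$. Hence
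\[ Y_0\subseteq Z_1\supseteq Y_1\subseteq\cdots\subseteq Z_\ell\supseteq Y_\ell \]
is a zigzag for $A$.

If $Z_0$ were independent, its subset $Y_0\cup Y_\ell$ would be independent too. By coherence, $(Y_0\cap Y_\ell)\cup A=X_0\cap X_\ell$ would be dependent. This is impossible, because it is a proper subset of $X_0$.
\end{proof}

For sparse paving matroids the two lemmas combine at once.

\begin{teo}\label{thm:relax}
Let $\M$ be a sparse paving matroid of rank $k\geq2$ on $[n]$ with more than $s_k$ circuit-hyperplanes. Then $\M$ has a circuit-hyperplane whose relaxation is not coherent, and in particular not algebraic.
\end{teo}

\begin{proof}
By Lemmas \ref{lem:stable} and \ref{lem:acyclic}, the family $\mathscr{S}$ of circuit-hyperplanes gives a cycle in some $G_A(\mathscr{S})$. Label it as in Lemma \ref{lem:force} and relax $Z_0$. In the new matroid all sets of size less than $k$ are independent. The other vertices of the cycle are still circuit-hyperplanes, so the union of any two of them has rank $k$. As $Z_0$ is now a basis, Lemma \ref{lem:force} shows that this matroid is not coherent.
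\end{proof}

\begin{ej}
For $n=20$ and $k=9$ one finds $s_9<7597$. So the theorem applies to the matroid with $8398$ circuit-hyperplanes constructed in \cite{ferroni}.
\end{ej}

\section{Counting coherent matroids}\label{sec:five}

We describe an arbitrary coherent matroid by giving its dependent sets one cardinality at a time. The description uses closures of circuits, as in the bounds of Piff \cite{piff} and of \cite{BPvdP}. The new step is that Lemma \ref{lem:force} lets us omit most of them. Throughout this section the ground set is $[n]$, and $2\leq j\leq n-1$.

\subsection{Thick and thin flats}

A \emph{$j$-flat} is the closure of a $j$-circuit. It has rank $j-1$, and it is spanned by each $j$-circuit that it contains. A set of size $j+1$ is \emph{uniform} if all its $j$-subsets are circuits; it then has rank $j-1$. A $j$-flat is \emph{thick} if it contains a uniform set of size $j+1$, and \emph{thin} otherwise.

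\begin{lema}\label{lem:closure}
Let $X$ be a $j$-circuit and let $e\in\cl(X)\sm X$. Then either $X+e$ is uniform, or $Y+e$ is dependent for some $Y\subseteq X$ with $|Y|=j-2$.
\end{lema}

\begin{proof}
The set $X+e$ has rank $j-1$. If all its $(j-1)$-subsets are independent, it is uniform. Otherwise it has a dependent $(j-1)$-subset, which must contain $e$.
\end{proof}

For every matroid $\M$ and every $j$-flat $F$ of $\M$, choose once and for all a $j$-circuit $X_F\subseteq F$. If $F$ is thick, we choose $X_F$ inside a uniform $(j+1)$-subset of $F$. Define
\begin{align*}
\mathscr{C}_j(\M)&=\{X_F: F\text{ is a $j$-flat}\},\\
\mathscr{U}_j(\M)&=\{X_F+e: F\text{ is a $j$-flat},\ e\in F\sm X_F,\ X_F+e\text{ is uniform}\}.
\end{align*}

\begin{lema}\label{lem:sizes}
The family $\mathscr{C}_j(\M)$ is stable, and $|\mathscr{U}_j(\M)|\leq u_j$, where $u_j=\binom n{j-1}\big/\binom j2$.
\end{lema}

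\begin{proof}
Two $j$-circuits with $j-1$ common elements have the same closure, which proves the first assertion. For the second, take a member $X_F+e$ of $\mathscr{U}_j(\M)$ and delete two elements of $X_F$. This can be done in $\binom j2$ ways, and it leaves a $(j-1)$-set with closure $F$. That set determines $F$, hence $X_F$, hence $e$ and the two deleted elements. So $|\mathscr{U}_j(\M)|\binom j2\leq\binom n{j-1}$.
\end{proof}

We say that two matroids $\M$ and $\N$ are \emph{$j$-compatible} if they have the same independent sets of size less than $j$, and $\mathscr{U}_j(\M)=\mathscr{U}_j(\N)$. This relation is symmetric.

\begin{lema}\label{lem:transfer}
Let $\M$ and $\N$ be $j$-compatible, and let $F$ be a $j$-flat of $\M$. Suppose that $F$ is thick, or that some $j$-circuit of $\M$ contained in $F$ is dependent in $\N$. Then $\rk_\N(F)=j-1$.
\end{lema}

\begin{proof}
If $F$ is thick, let $X=X_F$. It lies in a member of $\mathscr{U}_j(\M)=\mathscr{U}_j(\N)$, so it is dependent in $\N$. If $F$ is thin, let $X$ be the circuit in the hypothesis. In both cases $X$ is a circuit of $\N$, and it suffices to show that each $e\in F\sm X$ lies in $\cl_\N(X)$.

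We apply Lemma \ref{lem:closure} in $\M$. If $X+e$ is uniform, then $F$ is thick and $X+e\in\mathscr{U}_j(\M)=\mathscr{U}_j(\N)$, so $\rk_\N(X+e)=j-1$. Otherwise there is a $(j-2)$-set $Y\subseteq X$ such that, in $\M$, the set $Y$ is independent and $Y+e$ is dependent. Both sets have size less than $j$, so the same holds in $\N$, and $e\in\cl_\N(Y)$.
\end{proof}

\begin{lema}\label{lem:separate}
Let $\M$ and $\N$ be $j$-compatible. If two distinct members $X,Z$ of $\mathscr{C}_j(\M)$ are dependent in $\N$, then $\rk_\N(X\cup Z)\geq j$.
\end{lema}

\begin{proof}
The set $X$ is a circuit of $\N$. If $\rk_\N(X\cup Z)<j$, then $Z$ lies in the $j$-flat $F=\cl_\N(X)$ of $\N$. As $X$ is dependent in $\M$, Lemma \ref{lem:transfer} with the two matroids interchanged gives $\rk_\M(F)=j-1$. Then $X$ and $Z$ span the same flat of $\M$, contrary to the definition of $\mathscr{C}_j(\M)$.
\end{proof}

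\subsection{A few circuits determine the rest}

For an integer $N\geq1$ and a real number $s>0$, let $B(N,s)=\sum_{i\leq s}\binom Ni$. We will use the standard estimate
\begin{equation}\label{eq:binom}
\log B(N,s)\leq s\log(eN/s)\qquad\text{for } 0<s\leq N.
\end{equation}

\begin{prop}\label{prop:layer}
Among the coherent matroids on $[n]$ with prescribed independent sets of size less than $j$, the family of dependent $j$-sets takes at most
\[ B\Big(\tbinom nj,s_j\Big)\cdot B\Big(\tbinom n{j+1},u_j\Big) \]
different values.
\end{prop}

\begin{proof}
Let $\M$ be such a matroid. Call a subfamily $\mathscr{S}\subseteq\mathscr{C}_j(\M)$ \emph{sufficient} if the following holds for every coherent matroid $\N$ that is $j$-compatible with $\M$: if all members of $\mathscr{S}$ are dependent in $\N$, then so are all members of $\mathscr{C}_j(\M)$. The family $\mathscr{C}_j(\M)$ is itself sufficient. Fix an inclusion-minimal sufficient subfamily $\mathscr{S}(\M)$.

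We claim that $\mathscr{S}(\M)$ is acyclic. Otherwise, take a cycle and label it as in Lemma \ref{lem:force}. Let $\N$ be coherent and $j$-compatible with $\M$, and suppose that all members of $\mathscr{S}(\M)\sm\{Z_0\}$ are dependent in $\N$. The proper subsets of the members of $\mathscr{S}(\M)$ are independent in $\N$, and $\rk_\N(X_i\cup Z_i)\geq j$ for $1\leq i\leq \ell$ by Lemma \ref{lem:separate}. By Lemma \ref{lem:force}, the set $Z_0$ is dependent in $\N$. Hence $\mathscr{S}(\M)\sm\{Z_0\}$ is sufficient, which contradicts minimality.

Lemmas \ref{lem:acyclic} and \ref{lem:sizes} now give $|\mathscr{S}(\M)|\leq s_j$ and $|\mathscr{U}_j(\M)|\leq u_j$. So the number in the statement bounds the number of possible pairs $(\mathscr{S}(\M),\mathscr{U}_j(\M))$. It remains to prove that this pair determines the dependent $j$-sets.

Let $\M$ and $\N$ be two of our matroids with the same pair. They are $j$-compatible, and the members of $\mathscr{S}(\M)=\mathscr{S}(\N)$ are dependent in $\N$. By sufficiency, all members of $\mathscr{C}_j(\M)$ are dependent in $\N$. By Lemma \ref{lem:transfer}, every $j$-flat of $\M$ has rank $j-1$ in $\N$. Thus every $j$-circuit of $\M$ is dependent in $\N$. The remaining dependent $j$-sets of $\M$ contain a smaller dependent set, so they are dependent in $\N$ as well. The converse follows by symmetry.
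\end{proof}

\subsection{The main theorems}

By Propositions \ref{prop:alg}, \ref{prop:lin} and \ref{prop:ent}, it is enough to prove Theorems \ref{main1} and \ref{main2} for the class of coherent matroids. We choose the dependent sets of sizes $1,2,3,\ldots$ in turn, and multiply the numbers of options.

\begin{proof}[Proof of Theorem \ref{main1}]
For $|j-n/2|>n^{2/3}$ we use the trivial bound of $2^{\binom nj}$ options. By Hoeffding's inequality, these values of $j$ contribute at most $2^{n+1}e^{-2n^{1/3}}$ to the logarithm of the count.

For $|j-n/2|\leq n^{2/3}$ we have, uniformly in $j$,
\[ s_j=\frac{24+o(1)}{n^2}\binom nj,\qquad u_j=\frac{8+o(1)}{n^2}\binom nj,\qquad\binom n{j+1}=(1+o(1))\binom nj. \]
By Proposition \ref{prop:layer} and \eqref{eq:binom}, the logarithm of the number of options for such a $j$ is at most
\[ (24+8+o(1))\,\frac{2\log n}{n^2}\binom nj. \]
Summing over $j$ gives $\log c(n)\leq(64+o(1))\,2^n\log n/n^2$. On the other hand, Corollary \ref{cor:knuth} with $k=\lfloor n/2\rfloor$ gives $\log\mat(n)=\Omega(2^n/n^{3/2})$. Hence $\log c(n)=O(\log n/\sqrt n)\cdot\log\mat(n)$, and $c(n)/\mat(n)\to0$.
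\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
A matroid of rank $k$ is determined by its dependent sets of size at most $k$. Put $a_j=\binom nj/j^2$. For $3\leq j\leq n/2$ we have $s_j\leq3\binom nj/\binom j2$ by \eqref{eq:sj}, and $u_j\leq\binom nj/\binom j2$. So Proposition \ref{prop:layer} and \eqref{eq:binom} leave $2^{O(a_j\log n)}$ options for the size $j$. The sizes $1$ and $2$ leave at most $2^{n^2}=2^{O(a_3)}$ options.

For $4\leq j\leq n/3$ we have $a_{j-1}/a_j\leq\frac12\cdot\frac{16}9=\frac89$. Therefore $\sum_{j=3}^ka_j\leq9a_k$ when $k\leq n/3$. For any $k\leq n/2$, the log-concavity of the binomial coefficients gives
\[ \sum_{j\leq k}\binom nj\leq\binom nk\cdot 2^n\Big/\binom n{\lfloor n/2\rfloor}=O(\sqrt n)\binom nk. \]
Hence $\sum_{j=3}^ka_j=O(n^{-3/2})\binom nk$ when $n/3<k\leq n/2$. In both cases, the logarithm of the number of coherent matroids of rank $k$ is
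\[ O\left(\frac{n\log n}{k^2}+\frac{\log n}{\sqrt n}\right)\cdot\frac1n\binom nk=o\left(\frac1n\binom nk\right). \]
Corollary \ref{cor:knuth} completes the proof.
\end{proof}

\section{A doubly exponential lower bound}\label{sec:six}

This section is devoted to Theorem \ref{main3}. The matroids are frame matroids of gain graphs in the sense of Zaslavsky \cite{zaslavsky}. Approximating such matroids through permutation representations of groups is an idea found in the work of K\"uhne and Yashfe \cite{KY}. The use of a commutator to test a condition is borrowed from Barrington \cite{barrington}.

\begin{proof}[Proof of Theorem \ref{main3}]
Adding loops preserves the class, so we may assume that $n=8m$. We associate a matroid to each subset $T\subseteq\{0,1\}^m$.

Let $p$ be a prime, and let $P$ be a finite $p$-group with two elements $\sigma,\sigma'$ that do not commute. Let $G$ be the wreath product of $P$ by $\mathbb{Z}_p^m$. It is a $p$-group, generated by the functions $\mathbb{Z}_p^m\to P$ and by the translations $\tau_u$ for $u\in\mathbb{Z}_p^m$. Let $z$ be the function equal to $\sigma$ at $0$ and to $1$ elsewhere. Let $z'$ be the function equal to $\sigma'$ on $T$ and to $1$ elsewhere. The conjugate $\tau_uz\tau_u^{-1}$ is supported at $u$. Hence, for $u\in\{0,1\}^m$, the commutator
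\[ w(u)=\tau_u\,z\cdot\tau_u^{-1}\,z'\cdot\tau_u\,z^{-1}\cdot\tau_u^{-1}\,z'^{-1} \]
is trivial if and only if $u\notin T$.

Take a directed cycle of length $4m$, divide it into four consecutive paths of $m$ steps, and double every edge. This gives a graph $(V,E)$ with $|E|=8m$. Let $\epsilon_1,\ldots,\epsilon_m$ be the standard basis of $\mathbb{Z}_p^m$. Label the two edges at step $i$ by $1$ and $\tau_{\epsilon_i}$ in the first and third paths, and by $1$ and $\tau_{\epsilon_i}^{-1}$ in the other two. Then multiply both labels at the last step of the four paths on the right by $z$, $z'$, $z^{-1}$ and $z'^{-1}$ respectively. Let $C_u$ be the cycle that takes, at step $i$ of each path, the first edge if $u_i=0$ and the second if $u_i=1$. The product of the labels along $C_u$ is $w(u)$.

Let $\varphi(v,h)$, for $(v,h)\in V\times G$, be independent uniform elements of $\mathbb{F}_2$. To an edge $e$ from $v$ to $v'$ with label $g$ we associate
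\[ \xi_e=\big(\varphi(v,h)+\varphi(v',hg)\big)_{h\in G}. \]
For $Y\subseteq E$, the entropy $H(\xi_Y)$ in bits is the rank over $\mathbb{F}_2$ of the incidence matrix of a graph on $V\times G$. The edges of this graph join $(v,h)$ to $(v',hg)$, for $e\in Y$ and $h\in G$. A component $Q$ of $(V,Y)$ is covered by $|G|/|\Gamma_Q|$ of its components, where $\Gamma_Q\leq G$ is the group of label products along closed walks at a vertex of $Q$. Thus
\[ H(\xi_Y)/|G|=|V|-\sum_Q 1/|\Gamma_Q|. \]

Each $|\Gamma_Q|$ is either $1$ or at least $p$. So, along a suitable sequence of primes, these normalized entropies converge to an integer-valued function of $Y$. The limit is monotone and submodular, and it is at most $|Y|$. It is therefore the rank function of an almost entropic matroid $\M_T$ on $E$. The set $C_u$ has rank $4m$ in $\M_T$ if $u\in T$, and rank $4m-1$ otherwise. Hence the $2^{2^m}$ matroids $\M_T$ are distinct.
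\end{proof}

\section{Final remarks}\label{sec:seven}

\begin{obs}
Brickell and Davenport \cite{BD} proved that an access structure with an ideal perfect secret sharing scheme is a port of an entropic matroid. By Theorem \ref{main1}, at most $2^{O(2^n\log n/n^2)}$ access structures on $n-1$ participants have such a scheme. On the other hand, a connected matroid is determined by its circuits through a fixed element \cite[Section 4.3]{oxley}, and the sparse paving matroids of rank $\lfloor n/2\rfloor$ are connected for $n\geq5$ (see \cite{ferroni}). So there are $2^{\Omega(2^n/n^{3/2})}$ matroid ports on $n-1$ participants, and almost none of them has an ideal scheme. The first such port was found by Seymour \cite{seymour}.
\end{obs}

\begin{obs}
Lemma \ref{lem:acyclic} is sharp up to a constant factor when $j\sim n/2$. Graham and Sloane \cite{GS} constructed constant weight codes of minimum distance $6$ with $\Omega(\binom nj/n^2)$ words, and for these codes all the graphs $G_A$ are edgeless.
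\end{obs}

\begin{obs}
Our argument does not prove Conjecture \ref{conj:vamos}. A V\'amos minor corresponds to a cycle of length six in Lemma \ref{lem:force}, whereas Lemma \ref{lem:acyclic} gives no control on the length. We also do not know whether the number of algebraic matroids on $[n]$ is doubly exponential, like the number of almost entropic ones, or bounded by $2^{n^{O(1)}}$, like the number of representable ones.
\end{obs}

\end{document}
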